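\documentclass[11pt, a4paper, fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}

\title{Polynomial-Size Inclusion--Exclusion Fails for\\ Abstract Tubes and Bonferroni Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goaoc, Matou\v{s}ek, Pat\'ak, Safernov\'a and Tancer \cite{GMPST} showed that a union of $n$ sets with $m$ Venn regions has an inclusion--exclusion formula with $m^{O(\log^2 n)}$ terms and coefficients $\pm1$. They left open whether polynomially many terms suffice. Their formulas come from abstract tubes and are therefore \emph{Bonferroni formulas}: the signs are the classical ones, and the truncations are alternately upper and lower bounds. We settle the question for this class. The answer is negative, and the worst-case size of a Bonferroni formula is $m^{\ln\ln m\pm O(1)}$. In particular, abstract tubes of polynomial size need not exist. For arbitrary $\pm1$ formulas the question stays open, but our upper bound improves theirs. It also bounds the M\"obius function of every $m$-element lattice by $m^{\ln\ln m+O(1)}$.
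\end{abstract}

\section{Introduction}

How many intersections are needed to measure a union of $n$ sets? The inclusion--exclusion principle uses all $2^n-1$ of them. In return it gives more than an identity: stopping after the $j$-fold intersections yields an upper bound for odd $j$ and a lower bound for even $j$. These are the Bonferroni inequalities.

For a particular family, most terms can often be deleted without losing the identity or the inequalities. The standard tool for this is the \emph{abstract tube} of Naiman and Wynn \cite{NW92,NW97}; see also \cite{Dohmen}. For balls in a fixed dimension, for instance, polynomially many terms suffice \cite{NW92,Edelsbrunner}.

For general families the natural parameter is the number $m$ of nonempty regions in the Venn diagram. Goaoc et al.\ \cite{GMPST} constructed abstract tubes of size $m^{O(\log^2 n)}$, and they gave examples in which every formula with coefficients $\pm1$ has $\Omega(m^{2-\varepsilon})$ terms. They left open whether a polynomial bound can be achieved with such coefficients. The closest other work we know is that of Wigderson and Yehudayoff \cite{WY} on partial identification. They prove an upper bound $m^{O(\log m)}$ and a lower bound $m^{\Omega(\log\log m)}$ for a related cost of identifying $m$ vectors, defined through paths in a graph.

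We answer the question for all formulas that keep the classical signs and the Bonferroni inequalities. For $3\ln m\le n\le m$, the smallest such formula has worst-case size
\[
 m^{\ln\ln(n/\ln m)\pm O(1)}
\]
(Theorem~\ref{thm:main}). Thus the size is determined up to a polynomial factor, and no construction of abstract tubes can achieve a polynomial bound.

The lower bound does not apply to formulas that give up the signs or the inequalities, and we do not decide the question for those. The upper bound does apply, since our formulas have coefficients $\pm1$. Its proof has three further consequences, given in Section~\ref{sec:consequences}.
\begin{itemize}
\item Families of bounded VC-dimension do have formulas of polynomial size.
\item The M\"obius function of an $m$-element lattice is at most $m^{\ln\ln m+O(1)}$ in absolute value. Finding the maximum is a problem of Lov\'asz recorded in \cite[Chapter~3, exercises]{Stanley}; see also \cite{Ziegler}. Subspace lattices reach $m^{2-\varepsilon}$.
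\item The clique complex of an $n$-vertex graph without induced $4$-cycles has total Betti number at most $n^{3\ln\ln n+O(1)}$. This extremal problem was studied by Adiprasito, Nevo and Tancer \cite{ANT}.
\end{itemize}
For the last two problems, the best earlier bounds known to us have a power of the logarithm in the exponent.

Our lower bound resembles the scheme with which Wilhelm \cite{W1} refuted the left-linear version of the Non-Cancelling Intersections conjecture \cite{AMS}, and later the full conjecture \cite{W2}. That scheme has three parts. A \emph{blocking gadget} turns an identity between nonnegative quantities into a constraint on every intermediate state. A first-moment argument gives sparse \emph{markings} under which the states of a certain size violate the constraints. Finally, a growing process cannot avoid that size. We borrow this terminology, although we need none of the statements of \cite{W1,W2}.

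In our setting the intermediate states are the truncations of the formula, and the regions are random markings of the index set. A marking of density $\rho$ contains a given $j$-fold term with probability $\rho^j$. So at each density the terms of some order $j$ dominate, and we call this order the \emph{peak}. With about $m$ markings we can imitate the random model up to order $k\approx\ln m/\ln(1/\rho)$. The gadget then forbids a peak that lies well below $k$ and moves slowly with $\rho$, because the few terms near such a peak could not cancel. As $\rho$ grows, the peak is therefore pushed along with $k$. The logarithm of the size of the formula is at least the integral of the peak with respect to $\ln\rho$, and this integral is about $\ln m\cdot\ln\ln m$.

The matching construction branches on rare indices and postpones frequent ones. It does so for all frequency thresholds at once, so that after $k$ branchings only about $m^{1/k}\ln m$ indices are still needed.

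\section{Preliminaries}

\paragraph{Venn diagrams}
Let $F_1,\dots,F_n$ be sets, and write $[n]=\{1,\dots,n\}$ and $F_I=\bigcap_{i\in I}F_i$. The \emph{region} of a point $p$ of the union is $\{i:p\in F_i\}$. The \emph{Venn diagram} $\V$ is the set of all regions. Every collection $\V$ of nonempty subsets of $[n]$ arises in this way, from $F_i=\{x\in\V:i\in x\}$, so we work with $\V$ alone. Throughout, $m$ is an upper bound on $|\V|$ and
\[
 L:=\ln m .
\]
Constants hidden in $O(\cdot)$ are absolute.

\paragraph{Simplicial complexes}
Complexes are finite and contain the empty face. For a complex $\Delta$ and a set $x$, the complex $\Delta[x]$ consists of the faces contained in $x$. Homology is reduced and taken over a fixed field. The \emph{total Betti number} is the sum of the dimensions of all homology groups.

\paragraph{Two standard estimates}
We use Chernoff's bound in the following form. If $Y$ is binomially distributed and $0<\varepsilon<1$, then
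\[
 \Pr\bigl[\,|Y-\mathbb EY|>\varepsilon\,\mathbb EY\,\bigr]\le 2\exp(-\varepsilon^2\,\mathbb EY/3).
\]
We also use the following lemma, which is proved in Appendix~\ref{app:interpolation}.

\begin{lemma}\label{lem:interpolation}
Let $d\ge1$ and let $Q$ be a real polynomial of degree at most $d$. Then every coefficient of $Q$ has absolute value at most $(6e)^d\max_{0\le i\le d}|Q(1+i/d)|$.
\end{lemma}

\section{Bonferroni Formulas}

Let $w$ assign a nonnegative real weight to every subset of $[n]$, with $w(\emptyset)=1$. For a finite measure $\lambda$, consider the truncated sums
\[
 S_j=\sum_{1\le|I|\le j}(-1)^{|I|+1}\,w(I)\,\lambda(F_I).
\]
The classical formula is the case $w\equiv1$. For a region $x$, put
\[
 f_j(x)=\sum_{I\subseteq x,\ |I|=j}w(I),
 \qquad
 z_j(x)=\sum_{i=0}^{j}(-1)^{j-i}f_i(x).
\]
A unit mass at a point with region $x$ contributes $(-1)^jz_j(x)$ to $\lambda(\bigcup_iF_i)-S_j$. Hence the Bonferroni inequalities hold for every measure exactly when all $z_j(x)$ are nonnegative.

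\begin{definition}
The weighting $w$ is a \emph{Bonferroni formula} for $\V$ if $z_j(x)\ge0$ for all $x\in\V$ and all $j\ge0$. Its \emph{size} is $|w|=\sum_Iw(I)$. A collection $\K$ of subsets of $[n]$ is a \emph{Bonferroni family} if its indicator function is a Bonferroni formula.
\end{definition}

Since $S_n=S_{n+1}$, a Bonferroni formula computes the measure of the union exactly. A Bonferroni family $\K$ gives a formula with $|\K|-1$ terms and coefficients $\pm1$, obtained from the classical one by deleting terms.

\begin{observation}\label{obs:factor}
The weighting $w$ is a Bonferroni formula if and only if, for every $x\in\V$, the polynomial $\sum_jf_j(x)s^j$ is $1+s$ times a polynomial with nonnegative coefficients. In that case
\begin{align}\label{eq:truncation}
 0\le z_j(x)\le f_j(x)\qquad\text{for all $x\in\V$ and $j\ge0$.}
\end{align}
\end{observation}

\begin{proof}
The $z_j(x)$ are the coefficients of the power series $(1+s)^{-1}\sum_jf_j(x)s^j$. They satisfy $z_0(x)=f_0(x)$ and $z_j(x)+z_{j-1}(x)=f_j(x)$. If they are nonnegative, this gives \eqref{eq:truncation}, and in particular they vanish for $j>n$. The converse is immediate.
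\end{proof}

For example, three overlapping intervals can have the regions $\{1\}$, $\{1,2\}$, $\{1,2,3\}$, $\{2,3\}$ and $\{3\}$. Then
\[
 \lambda(F_1\cup F_2\cup F_3)=\lambda(F_1)+\lambda(F_2)+\lambda(F_3)-\lambda(F_1\cap F_2)-\lambda(F_2\cap F_3)
\]
is a Bonferroni formula. The polynomial of the region $\{1,2,3\}$ is $1+3s+2s^2=(1+s)(1+2s)$.

\subsection{Connection to abstract tubes}

An \emph{abstract tube} for $\V$ is a simplicial complex $\Delta$ with vertices in $[n]$ such that $\Delta[x]$ is contractible for every $x\in\V$. The following fact is due to Naiman and Wynn \cite{NW97}.

\begin{observation}\label{obs:tube}
The faces of an abstract tube form a Bonferroni family.
\end{observation}

\begin{proof}
Fix $x\in\V$. The augmented chain complex of $\Delta[x]$ is exact, and its group of chains on faces with $j$ vertices has dimension $f_j(x)$. Let $\zeta_j$ be the dimension of the space of cycles in this group. Then $\zeta_0=1$, and exactness gives $f_j(x)=\zeta_j+\zeta_{j-1}$. Hence $z_j(x)=\zeta_j\ge0$.
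\end{proof}

\subsection{The peak of a formula}

For a Bonferroni formula $w$ and $t>0$, put
\[
 f_j=\sum_{|I|=j}w(I),\qquad M(t)=\max_j f_jt^j .
\]
The \emph{peak} $\nu(t)$ is the largest $j$ attaining this maximum. In the theory of power series, $M$ and $\nu$ are known as the maximal term and the central index.

\begin{observation}\label{obs:peak}
We have $M(t)\ge1$ for all $t$, and $M(t)\le|w|$ for $t\le1$. If $t<t'$, then $\nu(t)\le\nu(t')$ and
\begin{align}\label{eq:growth}
 \ln M(t')-\ln M(t)\ge\nu(t)\ln(t'/t).
\end{align}
\end{observation}

\begin{proof}
The first two claims follow from $f_0=1$ and $f_j\le|w|$. Let $j=\nu(t)$. Then $f_jt'^j=M(t)(t'/t)^j$, which gives \eqref{eq:growth}. For $i<j$ we have $f_it'^i\le M(t)(t'/t)^i<f_jt'^j$, so $\nu(t')\ge j$.
\end{proof}

\section{Blocking Gadgets}

By \eqref{eq:growth}, a formula is large if its peak is large over a long range of densities. We now build small sets of regions that force the peak upwards.

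\subsection{Random markings}

A \emph{marking} is a nonempty subset of $[n]$. A nonempty list of markings, possibly with repetitions, is a \emph{$(\rho,k,\varepsilon)$-sample} if the following holds. For every $I\subseteq[n]$ with $|I|\le k$, the fraction of the markings that contain $I$ lies between $(1-\varepsilon)\rho^{|I|}$ and $(1+\varepsilon)\rho^{|I|}$.

\begin{lemma}\label{lem:sample}
Let $0<\rho\le1$, $0<\varepsilon<1$ and $k\ge1$. There is a $(\rho,k,\varepsilon)$-sample of length $N$ whenever
\begin{align}\label{eq:firstmoment}
 2n^k\exp(-\varepsilon^2\rho^kN/3)+Ne^{-\rho n}<1 .
\end{align}
\end{lemma}

\begin{proof}
Choose $N$ subsets of $[n]$ by putting every index into every subset independently with probability $\rho$. There are at most $n^k$ nonempty sets $I$ with $|I|\le k$. By Chernoff's bound, the expected number of them that violate the condition is at most the first term of \eqref{eq:firstmoment}. The expected number of empty subsets is at most the second term. So some outcome has no violation and no empty subset.
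\end{proof}

Averaging over a sample turns \eqref{eq:truncation} into a statement about a polynomial in one variable. Such a reduction to one variable is familiar from approximate inclusion--exclusion \cite{LN}.

\begin{lemma}\label{lem:average}
Let $0<\varepsilon<1$, suppose that $\V$ contains all markings of a $(\rho,k,\varepsilon)$-sample, and let $w$ be a Bonferroni formula for $\V$. Then for every $j\le k$,
\[
 \Bigl|\sum_{i=0}^j(-1)^if_i\rho^i\Bigr|\le 2f_j\rho^j+\varepsilon\sum_{i=0}^jf_i\rho^i .
\]
\end{lemma}

\begin{proof}
Let $\bar f_i$ be the average of $f_i(x)$ over the sample. As $w$ is nonnegative, $|\bar f_i-f_i\rho^i|\le\varepsilon f_i\rho^i$ for $i\le k$. Averaging \eqref{eq:truncation} gives $|\sum_{i\le j}(-1)^i\bar f_i|\le\bar f_j\le2f_j\rho^j$. The claim follows from the triangle inequality.
\end{proof}

\subsection{The gadget}

Fix the constant $K:=e^{13}$.

\begin{definition}
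Let $0<t\le1/2$, and let $k,b\ge1$ be integers. A \emph{$(t,k,b)$-blocking gadget} consists of one $(\rho,k,K^{-b})$-sample for each of the $3b+1$ densities
\[
 \rho=t\Bigl(1+\frac{i}{3b}\Bigr),\qquad i=0,\dots,3b .
\]
We say that $\V$ \emph{contains} the gadget if all its markings are regions of $\V$.
\end{definition}

Across the densities from $t/K$ to $Kt$, the gadget forces the peak either to reach $k-b$ or to advance by $b$.

\begin{lemma}\label{lem:blocking}
If $\V$ contains a $(t,k,b)$-blocking gadget, then every Bonferroni formula for $\V$ satisfies
\[
 \nu(Kt)\ge\min\{\,k-b,\ \nu(t/K)+b\,\}.
\]
\end{lemma}

\begin{proof}
Put $p=\nu(t/K)$ and $q=\nu(Kt)$, and assume for contradiction that $q<k-b$ and $q<p+b$. Let $a_j=f_jt^j/M(t)$ for $j\ge0$, and $a_j=0$ for $j<0$. Then $0\le a_j\le1$ and $a_{\nu(t)}=1$. Observation~\ref{obs:peak} gives $p\le\nu(t)\le q$. By the definition of $p$ and $q$ we have $a_jK^{-j}\le a_pK^{-p}$ and $a_jK^j\le a_qK^q$. Hence
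\begin{align}\label{eq:tails}
 a_j\le K^{j-p}\qquad\text{and}\qquad a_j\le K^{q-j}\qquad\text{for all }j.
\end{align}
Consider the polynomial
\[
 Q(s)=\sum_{j=p-b}^{q+b}(-1)^ja_j\,s^{\,j-p+b}.
\]
Its degree is at most $q-p+2b<3b$, and one of its coefficients has absolute value $1$.

Let $s=1+i/(3b)$ with $0\le i\le3b$, so that $1\le s\le2$. From \eqref{eq:tails} and $a_j\le1$ we get
\begin{align*}
 \sum_{j<p-b}a_js^{\,j-p+b}&\le\sum_{j<p-b}K^{j-p}\le K^{-b},\\
 a_{q+b}\,s^{\,q-p+2b}&\le 8^bK^{-b},\\
 \sum_{j\le q+b}a_js^{\,j-p+b}&\le K^{-b}+8^b\le2\cdot8^b .
\end{align*}
Apply Lemma~\ref{lem:average} at density $ts$, truncating at order $q+b\le k$, and divide by $M(t)s^{p-b}$. Together with the three estimates, this gives
\[
 |Q(s)|\le K^{-b}+2\cdot8^bK^{-b}+K^{-b}\cdot2\cdot8^b\le5\cdot8^bK^{-b}.
\]
Lemma~\ref{lem:interpolation} with $d=3b$ now yields
\[
 1\le(6e)^{3b}\cdot5\cdot8^bK^{-b}\le\Bigl(\frac{8640\,e^3}{K}\Bigr)^b=\Bigl(\frac{8640}{e^{10}}\Bigr)^b<1,
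\]
a contradiction.
\end{proof}

\section{The Main Argument}\label{sec:main}

We place one gadget at each of the densities $K^{-2},K^{-4},K^{-6},\dots$, so that the ranges they control fit together end to end. All samples will have the same length. The sizes of the gadgets add up, whereas their effects on the size of a formula multiply.

\subsection{Choice of the constants}

Let $3L\le n\le m$, and note that $K^2=e^{26}$. Put
\[
 \Lambda=\frac{L-\ln(7L^3)}{26},\qquad U=\Bigl\lfloor\frac1{26}\ln\frac n{2L}\Bigr\rfloor .
\]
Assume for now that $U\ge2$. Then $L\ge52$, so $\Lambda\ge1$. Moreover $\Lambda\le L/26$ and $U\le L/26$. For integers $u\ge1$, let
\[
 t_u=K^{-2u},\qquad b_u=\lceil\Lambda/u^2\rceil,\qquad k_u=\lfloor\Lambda/u\rfloor-b_u .
\]
The sequence $b_u$ is nonincreasing, and
\begin{align}\label{eq:budget}
 uk_u+b_u\le\Lambda .
\end{align}

\subsection{A Venn diagram containing all gadgets}

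\begin{lemma}\label{lem:diagram}
There is a Venn diagram $\V$ on $[n]$ with at most $m$ regions that contains a $(t_u,k_u,b_u)$-blocking gadget for every $u\le U$ with $k_u\ge1$.
\end{lemma}

\begin{proof}
Let $N=\lceil6L^2e^{26\Lambda}\rceil$, so that $N\le7L^2e^{26\Lambda}=m/L$. Consider one of the samples required for the gadget with index $u$. Its density satisfies $\rho\ge e^{-26u}$, and its error is $\varepsilon=e^{-13b_u}$. By \eqref{eq:budget} and the choice of $U$,
\[
 \varepsilon^2\rho^{k_u}\ge e^{-26\Lambda},\qquad \rho n\ge2L,\qquad n^{k_u}\le e^{L^2}.
\]
So the left-hand side of \eqref{eq:firstmoment} is at most $2e^{-L^2}+1/m<1$, and the sample exists with length $N$. The number of samples is at most
\[
 \sum_{u=1}^U(3b_u+1)\le5\Lambda+4U\le L .
\]
Let $\V$ be the set of all their markings. Then $|\V|\le LN\le m$.
\end{proof}

\subsection{No small Bonferroni formula}

\begin{proposition}\label{prop:lower}
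Let $m\ge5$ and $3L\le n\le m$. There is a Venn diagram on $[n]$ with at most $m$ regions for which every Bonferroni formula has size at least $m^{\ln\ln(n/L)-O(1)}$.
\end{proposition}

\begin{proof}
If $U\le1$, then $n/L$ is bounded and the claim follows from $|w|\ge1$. So let $U\ge2$, take $\V$ from Lemma~\ref{lem:diagram}, and let $w$ be a Bonferroni formula for $\V$. Put $y_u=\nu(K^{1-2u})$.

\emph{Step 1: the gadgets fit together.} We have $y_u=\nu(Kt_u)$ and $y_{u+1}=\nu(t_u/K)$. Hence, for $1\le u\le U$,
\begin{align}\label{eq:recurrence}
 y_u\ge\min\{\,k_u-b_u,\ y_{u+1}+b_u\,\}.
\end{align}
For $k_u\ge1$ this is Lemma~\ref{lem:blocking}. For $k_u\le0$ it holds because $y_u\ge0$.

\emph{Step 2: the peak keeps up.} We show by downward induction that
\begin{align}\label{eq:keepup}
 y_u\ge\frac\Lambda u-\frac\Lambda{U+1}-2b_u-1\qquad(1\le u\le U+1).
\end{align}
For $u=U+1$ the right-hand side is negative. For $u\le U$ we check both terms of the minimum in \eqref{eq:recurrence}. The first is at least $\Lambda/u-1-2b_u$. By induction, the second is at least
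\[
 \frac\Lambda{u+1}+\frac\Lambda{u^2}-\frac\Lambda{U+1}-2b_{u+1}-1 .
\]
This suffices, since $1/(u+1)+1/u^2\ge1/u$ and $b_{u+1}\le b_u$.

\emph{Step 3: summation.} Apply \eqref{eq:growth} with $t=K^{1-2u}$ and $t'=K^{3-2u}$, and add over $u=2,\dots,U$. By Observation~\ref{obs:peak} and \eqref{eq:keepup},
\[
 \ln|w|\ge\ln M(K^{-1})\ge26\sum_{u=2}^Uy_u\ge26\bigl(\Lambda(\ln U-4)-3U\bigr).
\]
Inserting the value of $\Lambda$ and using $U\le L/26$, we obtain
\[
 \ln|w|\ge L\ln U-\ln(7L^3)\ln L-7L=L\ln U-O(L).
\]
Finally, $\ln(n/L)\le26(U+1)+\ln2\le40U$, so $\ln U\ge\ln\ln(n/L)-\ln40$.
\end{proof}

\begin{corollary}\label{cor:tubes}
For every $m\ge5$ there is a family of $m$ sets with at most $m$ regions for which every abstract tube has at least $m^{\ln\ln m-O(1)}$ faces. Consequently, no polynomial in $m$ and $n$ bounds the size of the smallest abstract tube.
\end{corollary}

\begin{proof}
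Take $n=m$ in Proposition~\ref{prop:lower} and apply Observation~\ref{obs:tube}.
\end{proof}

\section{How many terms are enough?}\label{sec:upper}

We now show that Proposition~\ref{prop:lower} is tight up to a polynomial factor. The recursion behind the construction is the classical one that classifies each point by the first set containing it. Separating frequent from rare indices is also an established idea, used for example by Fredman and Khachiyan \cite{FK}. The gain comes from keeping one set of frequent indices for each threshold and handing these sets down the recursion.

\subsection{Gluing formulas}

For a list $c_1,\dots,c_r$ of distinct indices, write $C_i=\{c_1,\dots,c_i\}$, with $C_0=\emptyset$.

\begin{lemma}\label{lem:gluing}
Suppose that $C_r$ meets every region of $\V$. For $1\le i\le r$, let $\K_i\subseteq2^{C_{i-1}}$ be a Bonferroni family for
\[
 \V_i=\{\,x\cap C_{i-1}:x\in\V,\ c_i\in x\,\}\setminus\{\emptyset\}.
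\]
Then $\K=\{\emptyset\}\cup\bigcup_{i=1}^r\{I\cup\{c_i\}:I\in\K_i\}$ is a Bonferroni family for $\V$, and this union is disjoint.
\end{lemma}

\begin{proof}
The union is disjoint because $c_i$ is the last element of the list that lies in $I\cup\{c_i\}$. Fix $x\in\V$. Let $g(s)$ and $g_i(s)$ be the sums of $s^{|I|}$ over the subsets $I$ of $x$ that belong to $\K$ and to $\K_i$, respectively. Then
\[
 g(s)=1+s\sum_{i:\,c_i\in x}g_i(s).
\]
The sum is nonempty. For its first index, $x\cap C_{i-1}=\emptyset$, so $g_i=1$. For every later index, $x\cap C_{i-1}\in\V_i$, so $g_i=(1+s)h_i$ where $h_i$ has nonnegative coefficients. Thus $g=(1+s)(1+s\sum h_i)$, and Observation~\ref{obs:factor} applies.
\end{proof}

\subsection{The tree}

Let $|\V|\le m$ with $m\ge3$, let $A$ be a set of indices that meets every region, and let $H\ge1$ be an integer. We build a rooted tree. Each node carries disjoint index sets $\sigma$ and $C$, a number $a\in\{0,\dots,H\}$, and sets $D_1,\dots,D_a\subseteq C$. The root has $\sigma=\emptyset$, $C=A$, $a=H$ and all $D_u$ empty.

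A region is \emph{live} at a node if it contains $\sigma$ and meets $C$. For $u\le a$, we write $R_u$ for the set of live regions that are disjoint from the current set $D_u$. A node is processed as follows.
\begin{enumerate}
\item For each $u\le a$: as long as $R_u\ne\emptyset$ and some $c\in C$ lies in at least $2^{-u}|R_u|$ members of $R_u$, insert such a $c$ into $D_u$.
\item Order $C$ so that $D_1\cup\dots\cup D_u$ is an initial segment for every $u\le a$. The \emph{list} of the node is the shortest initial segment $c_1,\dots,c_r$ that meets every live region.
\item For each $i\le r$, create a child with the sets $\sigma\cup\{c_i\}$ and $C_{i-1}$. It inherits copies of $D_1,\dots,D_{a'}$, where $a'\le a$ is maximal with $c_i\notin D_1\cup\dots\cup D_{a'}$.
\end{enumerate}
By the choice of the order, the inherited sets are contained in $C_{i-1}$. The tree is finite because $C$ shrinks along every edge.

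Associate with each node the Venn diagram $\{x\cap C:x\text{ live}\}$. The diagrams of its children are then exactly the $\V_i$ of Lemma~\ref{lem:gluing}. By induction from the leaves, distinct nodes have distinct sets $\sigma$, and these sets form a Bonferroni family for $\V$. It remains to count the nodes.

\begin{lemma}\label{lem:lists}
Let $1\le u\le H$. The list of every node of depth at least $(\log_2m)/u$ has length at most $3\cdot2^uL$.
\end{lemma}

\begin{proof}
Fix $v\le H$, and follow a path from the root for as long as its nodes carry $D_v$. A region that is live at a child is live at the parent, so $R_v$ only shrinks along the path. Every insertion into $D_v$ multiplies $|R_v|$ by at most $1-2^{-v}$, and it takes place only while $|R_v|\ge1$. Hence $|D_v|\le2^vL+1$. At every node with $a\ge u$ we therefore have
\begin{align}\label{eq:union}
 |D_1\cup\dots\cup D_u|\le2^{u+1}L+u\le3\cdot2^uL .
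\end{align}
Now consider a node of depth $k\ge(\log_2m)/u$.

\emph{Case 1: the node has $a\ge u$.} After the first step at any ancestor, either $R_u$ is empty or every element of $C$ lies in fewer than $2^{-u}|R_u|$ of its members. Passing to the $i$-th child keeps only members that contain $c_i$. So at our node $|R_u|<m2^{-uk}\le1$. Thus $D_u$ meets every live region, and the list is contained in the set in \eqref{eq:union}.

\emph{Case 2: the node has $a<u$.} Consider the last ancestor with $a\ge u$. The path leaves it through a child with $c_i\in D_1\cup\dots\cup D_u$. As this union is an initial segment, it contains $C_{i-1}$, and with it the lists of all later nodes on the path. Again \eqref{eq:union} gives the claim.
\end{proof}

\subsection{The resulting bound}

\begin{proposition}\label{prop:upper}
Let $m\ge5$, $3L\le n\le m$ and $|A|\le n$. For $H=\lceil\log_2(n/L)\rceil$, the tree has at most $m^{\ln\ln(n/L)+O(1)}$ nodes.
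\end{proposition}

\begin{proof}
Note that $2\le H=O(L)$. Put $d_u=\lceil(\log_2m)/u\rceil$ for $1\le u<H$, and $d_H=0$. The list of a node of depth $d_u$ has length $r\le3\cdot2^uL$. For $u<H$ this is Lemma~\ref{lem:lists}, and for $u=H$ it follows from $n\le2^HL$.

A descendant of such a node is determined by the subset of the list that it adds to $\sigma$. Put $\theta=2^{-u}u^{-2}$ and $\varphi(u)=u\ln2+2\ln u$. The number of descendants at most $\ell$ levels below the node, including the node itself, is at most
\[
 \sum_{j\le\ell}\binom rj\le\theta^{-\ell}(1+\theta)^r\le\exp\Bigl(\ell\,\varphi(u)+\frac{3L}{u^2}\Bigr).
\]
Use this with $\ell=d_{u-1}-d_u$ for $u=H,\dots,2$. The subtree of a node of depth $d_1$ has at most $2^{6L}$ nodes. Hence the total number $T$ of nodes satisfies
\begin{align*}
 \ln T&\le\sum_{u=2}^H(d_{u-1}-d_u)\varphi(u)+O(L)\\
 &=d_1\varphi(2)+\sum_{u=2}^{H-1}d_u\bigl(\varphi(u+1)-\varphi(u)\bigr)+O(L)\\
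 &\le\sum_{u=2}^{H-1}\Bigl(\frac L{u\ln2}+1\Bigr)\Bigl(\ln2+\frac2u\Bigr)+O(L)\\
 &\le L\ln H+O(L).
\end{align*}
Since $\ln H\le\ln\ln(n/L)+O(1)$, the claim follows.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $\gamma$ such that the following holds whenever $m\ge5$ and $3\ln m\le n\le m$.
\begin{enumerate}
\item Every family of $n$ sets with at most $m$ regions has a Bonferroni formula with coefficients $\pm1$ and size at most $m^{\ln\ln(n/\ln m)+\gamma}$.
\item For some such family, every Bonferroni formula, even with real weights, has size at least $m^{\ln\ln(n/\ln m)-\gamma}$.
\end{enumerate}
Moreover, every finite family with at most $m$ regions has a Bonferroni formula with coefficients $\pm1$ and size at most $m^{\ln\ln m+\gamma}$, whatever the number of sets.
\end{theorem}

\begin{proof}
The two items are Propositions~\ref{prop:upper} and~\ref{prop:lower}. For the last statement, form $A$ by choosing one index from each region, and apply Proposition~\ref{prop:upper} with $n=m$.
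\end{proof}

The construction is deterministic. Given the Venn diagram, it takes polynomial time per term.

\section{Consequences of the Upper Bound}\label{sec:consequences}

\subsection{Families of bounded VC-dimension}

The question of \cite{GMPST} has a positive answer if all subfamilies have few regions.

\begin{corollary}
For every integer $d\ge1$ there is a constant $\gamma_d$ with the following property. Suppose that, for every $r\ge2$, any $r$ of the sets $F_1,\dots,F_n$ have at most $r^d$ regions. Then there is a Bonferroni family of size at most $\gamma_d\,n^{6d+2}$.
\end{corollary}

\begin{proof}
Choose $n_0\ge3$ such that $6d\,n^{1/3}\ln n\le\sqrt n$ for all $n\ge n_0$, and put $\gamma_d=2^{n_0}$. We use induction on $n$. For $n\le n_0$, take the classical formula.

For $n>n_0$, build the tree with $m=n^d$, $A=[n]$ and $H=\lceil(\log_2n)/3\rceil$, and stop at depth $3d+1$. This gives at most $n^{3d+1}$ nodes. By Lemma~\ref{lem:lists} with $u=H$, the lists at depth $3d$ have length at most $\sqrt n$. So the diagram of each node of depth $3d+1$ has at most $\sqrt n$ indices, and it inherits the hypothesis. By induction it has a Bonferroni family of size at most $\gamma_d\,n^{3d+1}$. Glue these families along the tree with Lemma~\ref{lem:gluing}.
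\end{proof}

By the Sauer--Shelah lemma, applied to the dual set system, this covers every class of families of bounded VC-dimension. Semialgebraic sets of bounded description complexity are an example.

\subsection{The M\"obius function of a lattice}

\begin{corollary}
Let $P$ be a lattice with $m\ge5$ elements and least element $\bot$. Then
\[
 \sum_{v\in P}|\mu(\bot,v)|\le m^{\ln\ln m+O(1)}.
\]
\end{corollary}

\begin{proof}
Take the atoms of $P$ as indices. For each $v\ne\bot$, take the set of atoms below $v$ as a region. Let $\K$ be the Bonferroni family given by the last statement of Theorem~\ref{thm:main}. Evaluating the polynomials of Observation~\ref{obs:factor} at $s=-1$ gives
\[
 \sum_{I\in\K:\ \bigvee I\le v}(-1)^{|I|}=
 \begin{cases}1&\text{if }v=\bot,\\0&\text{otherwise.}\end{cases}
\]
These are the equations that define $\mu(\bot,\cdot)$. Hence $\mu(\bot,v)=\sum_{I\in\K:\,\bigvee I=v}(-1)^{|I|}$, and the sum in the statement is at most $|\K|$.
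\end{proof}

\subsection{Betti numbers}

Call a face $x$ of a complex \emph{essential} if the total Betti number $\beta(x)$ of its link is nonzero. Every facet is essential, and $\beta(\emptyset)$ is the total Betti number of the complex.

\begin{corollary}\label{cor:betti}
Let $m\ge5$. A simplicial complex $\Delta$ with at most $m$ essential faces has total Betti number at most $m^{\ln\ln m+O(1)}$.
\end{corollary}

\begin{proof}
We may assume that $\Delta$ has vertex set $[n]$ and is not a simplex. Consider the ideal generated by the monomials $\prod_{i\notin x}X_i$ with $x\in\Delta$. We use the dual form of Hochster's formula \cite[Corollary~1.40]{MS}. It says that the minimal multigraded free resolution of this ideal has exactly $\beta(x)$ generators in the squarefree degree $[n]\setminus x$ for each $x\in\Delta$, and no other generators.

Let $E$ be the part of the resolution in degree $[n]$. It is a complex of vector spaces with $\beta(x)$ basis vectors labelled $x$. The vectors whose label contains $\sigma$ span a subcomplex $E(\sigma)$, isomorphic to the part in degree $[n]\setminus\sigma$. Its homology is the corresponding part of the ideal, so it has dimension at most $1$. Put
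\[
 E(\sigma,C)=E(\sigma)\Big/\sum_{c\in C}E(\sigma\cup\{c\}),
\]
and let $h(\sigma,C)$ be the total dimension of its homology. The labels surviving in this quotient are those that contain $\sigma$ and miss $C$.

Let $\V$ be the set of nonempty essential faces. Form $A$ by choosing one vertex from each of them, and build the tree of Proposition~\ref{prop:upper} with $m$ as the bound on $|A|$. At a node with list $c_1,\dots,c_r$ we have $E(\sigma,C)=E(\sigma,C_r)$, because the list meets every live region. The exact sequences
\[
 0\to E(\sigma\cup\{c_i\},C_{i-1})\to E(\sigma,C_{i-1})\to E(\sigma,C_i)\to0
\]
then give $h(\sigma,C)\le1+\sum_ih(\sigma\cup\{c_i\},C_{i-1})$. So $h(\emptyset,A)$ is at most the number of nodes. Only the label $\emptyset$ survives in $E(\emptyset,A)$, and the differential of this complex vanishes because the resolution is minimal. Hence $h(\emptyset,A)=\beta(\emptyset)$.
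\end{proof}

\begin{corollary}\label{cor:square}
The clique complex of a graph with $n\ge3$ vertices and no induced $4$-cycle has total Betti number at most $n^{3\ln\ln n+O(1)}$.
\end{corollary}

\begin{proof}
The complex has $O(n^3)$ essential faces by Lemma~\ref{lem:square} in Appendix~\ref{app:square}. Apply Corollary~\ref{cor:betti}.
\end{proof}

\section{Open Problems}

Theorem~\ref{thm:main} determines the worst-case size of Bonferroni formulas up to a polynomial factor. Three neighbouring questions remain.
\begin{enumerate}
\item \textbf{Arbitrary $\pm1$ formulas:} Without the Bonferroni condition, the worst case lies between $m^{2-\varepsilon}$ and $m^{\ln\ln m+O(1)}$. A superpolynomial lower bound would need nested regions. If no region contains another, then $\sum_{x\in\V}\lambda(F_x)$ is already a valid formula.
\item \textbf{The exact size of abstract tubes:} The families built in Section~\ref{sec:upper} need not be closed under taking subsets. Is Corollary~\ref{cor:tubes} tight as well?
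\item \textbf{Lattices:} Is the M\"obius function of a lattice bounded by a polynomial in the number of elements? Section~\ref{sec:main} gives no counterexample, because its regions are not closed under intersection.
\end{enumerate}

\section*{Use of AI}
This paper, including its proofs, was produced by Claude (Anthropic). It has not been refereed or formally verified.

\appendix

\section{Proof of Lemma~\ref{lem:interpolation}}\label{app:interpolation}

\begin{proof}
Put $s_i=1+i/d$. By Lagrange interpolation,
\[
 Q(s)=\sum_{i=0}^dQ(s_i)\,\frac{\prod_{j\ne i}(s-s_j)}{\prod_{j\ne i}(s_i-s_j)} .
\]
Since $s_j\le2$, the absolute values of the coefficients of each numerator add up to at most $3^d$. The $i$-th denominator has absolute value $i!\,(d-i)!/d^d$. The claim follows from
\[
 \sum_{i=0}^d\frac{3^dd^d}{i!\,(d-i)!}=\frac{6^dd^d}{d!}\le(6e)^d .\qedhere
\]
\end{proof}

\section{Graphs without induced $4$-cycles}\label{app:square}

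\begin{lemma}\label{lem:square}
The clique complex of an $n$-vertex graph $G$ without induced $4$-cycles has $O(n^3)$ essential faces.
\end{lemma}

\begin{proof}
Farber \cite{Farber} proved that such a graph has $O(n^2)$ maximal cliques. So it suffices to show that every other essential clique $x$ is the common neighbourhood of at most three vertices.

The link of $x$ is the clique complex of the graph $G'$ induced on the common neighbours of $x$. This link has a vertex and is not contractible, so $G'$ contains two nonadjacent vertices $p$ and $q$. Their common neighbourhood in $G$ is a clique containing $x$. It therefore has the form $x\cup Y$ for a clique $Y$ of $G'$. If $Y$ is empty, we are done. We are also done if some vertex $r$ of $G'$ outside $Y$ has no neighbour in $Y$, since $x$ is then the common neighbourhood of $p$, $q$ and $r$.

In the remaining case, every vertex $r$ of $G'$ has a nonempty set $Y_r$ of vertices of $Y$ that are equal or adjacent to $r$. For adjacent $r$ and $r'$, the sets $Y_r$ and $Y_{r'}$ are nested. Otherwise $r,r'\notin Y$, and vertices $y\in Y_r\setminus Y_{r'}$ and $y'\in Y_{r'}\setminus Y_r$ would give an induced $4$-cycle $r,y,y',r'$. Hence every clique of $G'$ lies in the closed star of some vertex of $Y$. Every nonempty collection of these stars intersects in a cone, because $Y$ is a clique. By the nerve theorem the link of $x$ is contractible, a contradiction.
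\end{proof}

\end{document}
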